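\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bfseries A Short Proof That the Growth Constant of Ternary Cap Sets Exceeds 2.23\par}
\vspace{0.6em}
{\large Two-Color Slots and Staircase Words\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Write $\Lambda$ for the exponential growth rate of the largest cap sets in $\F_3^d$. Lu recently gave a computer-assisted proof that $\Lambda>2.229206468135675727981404$. We prove the stronger inequality $\Lambda>2.23$ by exhibiting one explicit cap set in $\F_3^{721}$. A family of $27$ subsets of an eight-point set drives a recursion that adds five seven-dimensional blocks and one scalar at each level. Each block can be filled with any of three alphabets obtained from the classical caps in $\F_3^6$. After twenty levels, one hundred choices of alphabets give disjoint cap sets whose union is again a cap set. Two $2\times2$ matrices count its points. The proof is self-contained, and every step can be checked by hand.
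\end{abstract}

\section{Introduction and Main Result}

Throughout, a triple may have repeated terms, and it is \emph{constant} if its three terms are equal. A \emph{cap set} is a subset of $\F_3^d$ in which every triple with sum zero is constant. Write $r_3(d)$ for the size of a largest one. Products of cap sets are cap sets, so Fekete's lemma gives
\begin{equation}\label{eq:fekete}
  \Lambda:=\lim_{d\to\infty}r_3(d)^{1/d}=\sup_{d\ge1}r_3(d)^{1/d}.
\end{equation}

Starting from Hill's $112$-point cap in $\F_3^6$ \cite{hill}, Calderbank and Fishburn \cite{cf} proved $\Lambda>2.2101$. Edel \cite{edel} generalized their construction and reached $2.2173$. Better admissible sets for Edel's method gave $2.2180$ (Tyrrell \cite{tyrrell}), $2.2202$ (Romera-Paredes et al.\ \cite{funsearch}) and $2.2203$ (Zhai et al.\ \cite{zhai}). An announcement of $2.22175$ by Naslund is reported in \cite{lu}. The theorem of Ellenberg and Gijswijt \cite{eg} gives the upper bound $\Lambda<2.7552$.

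Lu \cite{lu} raised the lower bound to $2.229206468135675727981404$. That proof uses closed walks in a family of $352$ sets, tables of scores and thresholds, a randomized coloring built on more than $16\,000$ tabulated matching entries, and repeated rounds of an exact computer certificate. We obtain a slightly larger bound without any of these.

\begin{theorem}\label{thm:main}
We have $r_3(721)>2.23^{721}$. Consequently
\[
  \Lambda>2.23>2.229206468135675727981404,
\]
and $r_3(d)>2.23^d$ for every sufficiently large $d$.
\end{theorem}

\subsection*{Overview of the Construction and Origin of Its Parts}

\begin{enumerate}
\item \textbf{Recursion along a small set family.} Section~\ref{sec:slots} glues two-color slots along a set family, leaving one point of the ground set empty as a port. The slots, the embedding of each level in one slot of the next, and the count by a $2\times2$ matrix follow Lu \cite{lu}. Ports go back to Deuber, Erd\H{o}s, Gunderson, Kostochka and Meyer \cite{degkm}. Where Lu uses their $14$-point family, Section~\ref{sec:family} supplies a family on eight points. It is modeled on theirs and on the caps of \cite{cf}, and we do not claim it as new.

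\item \textbf{A union over staircase words.} Section~\ref{sec:rec} runs the recursion with three alphabets, numbered $0,1,2$, and takes the union of the results over the words $1\cdots1\,0\,2\cdots2$. These words form the most basic admissible set of \cite{cf,edel,tyrrell}. This step takes the place of the randomized filling in \cite{lu}.

\item \textbf{Three separated alphabets.} Section~\ref{sec:alphabets} builds the alphabets by applying Holden's reflection lift \cite{holden} to the caps of \cite{cf} and dropping a coordinate. Holden showed that the lift of Hill's cap is the $512$-point cap of \cite{funsearch}, from which Lu's alphabets also come. The new observation is Proposition~\ref{prop:alphabets}: if only twelve points of the smallest alphabet are kept, then Edel's extendability conditions survive the loss of the coordinate. This lets one staircase run through all levels of the recursion.
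\end{enumerate}
All borrowed ingredients are proved below in the form in which Theorem~\ref{thm:main} needs them.

\section{Gluing Two-Color Slots Through a Port}\label{sec:slots}

This section describes the operation performed at each level of the recursion. We need only a reduced form of Lu's slots, with no records or open coordinates.

\begin{definition}[Slot]
A \emph{slot} in $\F_3^d$ is a pair $(T,O)$ of cap sets, possibly empty, such that $T\times T\times O$ contains no zero-sum triple. Points of $T$ are \emph{marked} and points of $O$ are \emph{ordinary}. An example is the \emph{scalar slot} $(\{0\},\{1,-1\})$ in $\F_3$.
\end{definition}

\begin{definition}[Synchronizing family]
A triple of sets is \emph{compatible} if no point belongs to exactly two of its terms; equivalently, its three pairwise intersections coincide. A family of sets is \emph{synchronizing} if every compatible triple of its members is constant.
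\end{definition}

\begin{proposition}[Gluing]\label{prop:glue}
Let $\cL$ be a synchronizing family of subsets of $\{1,\dots,m\}$, and let $(T^{(j)},O^{(j)})$ be a slot for each $j=2,\dots,m$. For $S\in\cL$, let $P(S)$ be the Cartesian product over $j=2,\dots,m$ whose $j$th factor is $T^{(j)}$ if $j\in S$ and $O^{(j)}$ otherwise. Then the sets $P(S)$ are pairwise disjoint, and
\[
  T'=\bigcup_{S\in\cL,\ 1\notin S}P(S),\qquad
  O'=\bigcup_{S\in\cL,\ 1\in S}P(S)
\]
form a slot.
\end{proposition}

\begin{proof}
Let $x_1+x_2+x_3=0$ with $x_r\in P(S_r)$, and assume that the port $1$ does not lie in exactly two of the $S_r$. By the definition of a slot, no $j\ge2$ lies in exactly two of them either. Hence $S_1=S_2=S_3$. Since $P(S_1)$ is a product of cap sets, $x_1=x_2=x_3$.

For three points of $T'$, or three points of $O'$, the port lies in none or all of the $S_r$. Thus $T'$ and $O'$ are cap sets. For two points of $T'$ and one of $O'$, it lies in exactly one of them, which contradicts $S_1=S_2=S_3$. Finally, let $x\in P(S)\cap P(S')$. The assumption on the port holds for at least one of $(S,S,S')$ and $(S',S',S)$, and $x+x+x=0$, so $S=S'$.
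\end{proof}

\section{A Synchronizing Family on Eight Points}\label{sec:family}

We build the family from the $2$-$(6,3,2)$ design. The same design will give the alphabets in Section~\ref{sec:alphabets}.

Let $\cD_0$ consist of the six $5$-subsets of $\{1,\dots,6\}$. With $i$ ranging over $1,\dots,5$ and sums reduced modulo $5$ into that range, put
\[
  \cD_1=\bigl\{\{i,i+1,6\},\ \{i,i+1,i+3\}\bigr\}_i,\qquad
  \cD_2=\bigl\{\{i,i+2,6\},\ \{i,i+1,i+2\}\bigr\}_i.
\]
These are disjoint families of ten sets each, and complementation exchanges them. In each of $\cD_1$ and $\cD_2$, every point lies in five members and every pair of points lies in two.

\begin{lemma}[Design properties]\label{lem:design}
\leavevmode
\begin{enumerate}
\item[(a)] Each $\cD_i$ is synchronizing.
\item[(b)] There is no compatible triple in $\cD_0\times\cD_0\times(\cD_1\cup\cD_2)$ or in $\cD_0\times\cD_1\times\cD_2$.
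\item[(c)] No triple $(A,B,\varnothing)$ with $A$ and $B$ in the same $\cD_i$ is compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If two terms of a compatible triple are equal, they are contained in the third, and equal sizes make the triple constant. Three distinct compatible $k$-sets with $c<k$ common points cover $c+3(k-c)$ points. For $k=5$ this exceeds $6$. For $k=3$ it forces $c=2$, but no pair lies in three members.

(b) Two members of $\cD_0$ share at least four points, and these cannot all lie in a $3$-set. If $(A,B,C)\in\cD_0\times\cD_1\times\cD_2$ is compatible, then $B\cap A=C\cap A$, so $B$ and $C$ differ in at most one point. As $|B|=|C|$, we get $B=C$, although $\cD_1\cap\cD_2=\varnothing$.

(c) We must show that $A$ meets $B$. This is clear for $5$-sets. Disjoint $3$-sets are complementary, and so lie in different families.
\end{proof}

\begin{proposition}[The $27$-set family]\label{prop:family}
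The family
\[
  \cL=\cD_0\ \cup\ \{B\cup\{7\}:B\in\cD_1\}\ \cup\ \{B\cup\{8\}:B\in\cD_2\}\ \cup\ \bigl\{\{7,8\}\bigr\}
\]
is synchronizing.
\end{proposition}

\begin{proof}
Take a compatible triple in $\cL$. Its traces on $\{1,\dots,6\}$ and on $\{7,8\}$ are both compatible. If the trace on $\{7,8\}$ is constant, then either all three sets are $\{7,8\}$ or Lemma~\ref{lem:design}(a) applies, and the triple is constant. Otherwise that trace is, up to order, one of
\[
  (\varnothing,\varnothing,\{7\}),\quad
  (\varnothing,\varnothing,\{8\}),\quad
  (\varnothing,\{7\},\{8\}),\quad
  (Y,Y,\{7,8\})\ \text{ with }Y\subsetneq\{7,8\}.
\]
Lemma~\ref{lem:design}(b) excludes the first three, and Lemma~\ref{lem:design}(c) excludes the last.
\end{proof}

\section{Staircase Recursion and Point Count}\label{sec:rec}

We now iterate the gluing along $\cL$ and count the resulting points. The alphabets enter only through the following statement, which is proved in Section~\ref{sec:alphabets}.

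\begin{proposition}[Three separated alphabets]\label{prop:alphabets}
There are slots $(T_i,O_i)$ in $\F_3^7$, for $i=0,1,2$, with
\[
  |T_0|=12,\qquad O_0=\varnothing,\qquad |T_1|=|T_2|=160,\qquad |O_1|=|O_2|=192,
\]
such that the alphabets $X_i=T_i\cup O_i$ have no zero-sum triple in
\begin{equation}\label{eq:sep}
  X_0\times X_0\times(X_1\cup X_2)\qquad\text{or}\qquad X_0\times X_1\times X_2.
\end{equation}
\end{proposition}

\subsection{Levels and Their Dimensions}

Level $0$ is the scalar slot. To pass from one level to the next, apply Proposition~\ref{prop:glue} to the family $\cL$ of Proposition~\ref{prop:family}, placing
\begin{itemize}
\item one of the three slots $(T_i,O_i)$ at each of the points $2,\dots,6$;
\item the previous level at the point $7$;
\item the scalar slot at the point $8$.
\end{itemize}
This adds $5\cdot7+1=36$ coordinates. Level $n$ is therefore a slot in $\F_3^{36n+1}$ with $5n$ seven-dimensional blocks, which we number level by level. The choices of slots form a word $w\in\{0,1,2\}^{5n}$. Let $C_w$ be the ordinary class of level $n$ for this word. Then $C_w$ is a cap set, and block $k$ of each of its points lies in $X_{w_k}$.

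\subsection{Transfer Matrices and the Staircase Bound}

Suppose that the five new seven-dimensional slots of a level each have $t$ marked and $o$ ordinary points, and that the previous level is $(T,O)$. The products $P(S)$ contribute the following numbers of points to the new level $(T',O')$.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Members $S$ of $\cL$ & To $T'$ (when $1\notin S$) & To $O'$ (when $1\in S$)\\
\midrule
$B\in\cD_0$ & $2t^5\,|O|$ & $10t^4o\,|O|$\\
$B\cup\{7\}$, $B\in\cD_1$ & $10t^3o^2\,|T|$ & $10t^2o^3\,|T|$\\
$B\cup\{8\}$, $B\in\cD_2$ & $5t^3o^2\,|O|$ & $5t^2o^3\,|O|$\\
$\{7,8\}$ & $o^5\,|T|$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
A level using only alphabets $1$ and $2$ has $t=160=5\cdot2^5$ and $o=192=6\cdot2^5$. It multiplies the column vector $(|T|,|O|)^{\top}$ by
\[
  K=\begin{pmatrix}10t^3o^2+o^5&5t^3o^2+2t^5\\ 10t^2o^3&5t^2o^3+10t^4o\end{pmatrix}
   =2^{25}\begin{pmatrix}52776&28750\\ 54000&64500\end{pmatrix}.
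\]
Now put alphabet $0$ at exactly one point $j\in\{2,\dots,6\}$. Only the sets $S$ containing $j$ then contribute, each with one factor $t$ replaced by $12$. Summing over the five choices of $j$ multiplies each monomial $t^ao^{5-a}$ by $12a/160=3a/40$. The five transfer matrices thus add up to
\[
  N=\frac3{40}\cdot2^{25}\begin{pmatrix}135000&98750\\ 108000&204000\end{pmatrix}.
\]
Put $v=(5,8)^{\top}$ and $\lambda=98250\cdot2^{25}$. Then, entry by entry,
\begin{equation}\label{eq:vector}
  Kv=2^{25}\begin{pmatrix}493880\\ 786000\end{pmatrix}\ge\lambda v,\qquad
  Nv=2^{25}\begin{pmatrix}109875\\ 162900\end{pmatrix}\ge\frac{\lambda}{5}\,v.
\end{equation}

\begin{theorem}[Staircase bound]\label{thm:stair}
For every $n\ge1$ we have $r_3(36n+1)\ge\frac{8n}{25}\,\lambda^n$.
\end{theorem}

\begin{proof}
For $1\le k\le5n$, let $C(k)$ be the cap set $C_w$ of the \emph{staircase word} $w=1^{k-1}\,0\,2^{5n-k}$, where exponents denote repetition. Suppose that $x\in C(a)$, $y\in C(b)$ and $z\in C(c)$ have sum zero, with $a\le b\le c$. Look at block $b$. There $y$ uses alphabet $0$. The point $x$ uses alphabet $0$ if $a=b$ and alphabet $2$ if $a<b$. The point $z$ uses alphabet $0$ if $c=b$ and alphabet $1$ if $c>b$. By \eqref{eq:sep}, the only possibility is $a=b=c$, and then $x=y=z$. Hence the union of the $C(k)$ is a cap set. The same argument applied to a triple $(x,x,x)$ shows that the $C(k)$ are pairwise disjoint.

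Group the indices $k$ according to the level $\ell$ at which block $k$ is added. Level $0$ has sizes $(1,2)$, so $\sum_k|C(k)|$ is the second entry of
\[
  \sum_{\ell=1}^{n}K^{\,n-\ell}\,N\,K^{\,\ell-1}\begin{pmatrix}1\\2\end{pmatrix}.
\]
Both matrices are nonnegative and $(1,2)^{\top}\ge v/5$. By \eqref{eq:vector}, each of the $n$ summands is at least $\lambda^nv/25$, whose second entry is $8\lambda^n/25$.
\end{proof}

\section{Three Seven-Dimensional Alphabets}\label{sec:alphabets}

It remains to prove Proposition~\ref{prop:alphabets}. For a vector $x$ over $\F_3$, let $Z(x)$ be the set of its zero coordinates; its \emph{weight} is the number of nonzero coordinates. Three elements of $\F_3$ with sum zero are all equal or all different. This has two consequences for a zero-sum triple of vectors: its zero sets are compatible, and if its zero sets are equal, then the triple is constant.

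\subsection{The Classical Caps in Dimension Six}

Let $R=\{x\in\F_3^6:x_1x_2\cdots x_6=1\}$, and define
\[
  H_0=\{x\in\F_3^6:Z(x)\in\cD_0\},\qquad
  H_i=\{x\in\F_3^6:Z(x)\in\cD_i\}\cup R\quad(i=1,2).
\]
Thus $H_0$ consists of the vectors of weight one, while $H_1$ and $H_2$ are two copies of Hill's cap. All three sets are invariant under negating the last two coordinates together. The next lemma, from \cite{cf,edel}, says that they form an extendable collection in the terminology of \cite{tyrrell}.

\begin{lemma}[Extendability]\label{lem:hill}
Each $H_i$ is a cap set, and there is no zero-sum triple in $H_0\times H_0\times(H_1\cup H_2)$ or in $H_0\times H_1\times H_2$.
\end{lemma}

\begin{proof}
Consider a zero-sum triple in $H_0\cup H_1\cup H_2$. It cannot have exactly two terms in $R$. Those two would be opposite at the three or five zeros of the remaining term and equal elsewhere, so their coordinate products would differ.

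Suppose that the triple lies in one $H_i$. If all its terms are in $R$, its zero sets are equal. If none is, they are equal by Lemma~\ref{lem:design}(a). Lemma~\ref{lem:design}(c) rules out exactly one term in $R$. So the triple is constant.

Suppose instead that it lies in one of the two stated products. Its first term is not in $R$, so at most one term is. If one is, then the other two have total weight at most $1+3<6$ and cannot cancel it. If none is, Lemma~\ref{lem:design}(b) gives a contradiction.
\end{proof}

\subsection{Lifting to Dimension Seven}

We replace the last two coordinates by three, using Holden's lift \cite{holden} with its fourth new coordinate omitted. Fix the pairwise linearly independent vectors
\[
  d_1=(0,1),\qquad d_2=(1,1),\qquad d_3=(1,-1),\qquad d_4=(1,0)
\]
in $\F_3^2$. For $u\in\F_3^3$, put $\widehat Z(u)=Z(u)$ if $u$ has even weight, and $\widehat Z(u)=Z(u)\cup\{4\}$ if $u$ has odd weight. This subset of $\{1,2,3,4\}$ has size $1$ or $3$. Define
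\[
  \pi(u)=\begin{cases}
    d_j&\text{if }\widehat Z(u)=\{j\},\\
    0&\text{if }|\widehat Z(u)|=3.
  \end{cases}
\]
In other words, $\pi$ sends vectors of weight at most one to $0$, vectors whose only zero is in position $j$ to $d_j$, and vectors of weight three to $d_4$.

\begin{lemma}[Projecting a zero-sum triple]\label{lem:lift}
Let $u_1+u_2+u_3=0$ in $\F_3^3$, and suppose that the number of terms of odd weight is not two. Then there are signs $\varepsilon_r=\pm1$ such that the triple $(\varepsilon_r\pi(u_r))_{r=1,2,3}$ has sum zero and is constant only if $u_1=u_2=u_3$.
\end{lemma}

\begin{proof}
The sets $\widehat Z(u_r)$ are compatible, because the sets $Z(u_r)$ are and the hypothesis deals with the point $4$. If all three are equal, then so are the $u_r$, and we take every sign to be $+1$. If exactly two are equal, they are properly contained in the third. They are then a singleton $\{j\}$, the third has size three, and we take the triple $d_j,-d_j,0$.

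Finally, let the three sets be distinct. If one had size three, the other two would agree on it, hence differ in at most one point, and hence be equal since both have odd size. So they are three distinct singletons. The corresponding vectors $d_j$ are linearly dependent but pairwise independent. They therefore satisfy a relation with all coefficients $\pm1$, and its three terms are distinct.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alphabets}]
Write points of $\F_3^7$ as $(x,u)\in\F_3^4\times\F_3^3$. Put $O_0=\varnothing$ and
\begin{align*}
  T_i&=\{(x,u): u\text{ has even weight and }(x,\pi(u))\in H_i\} &&(i=0,1,2),\\
  O_i&=\{(x,u): u\text{ has odd weight and }(x,\pi(u))\in H_i\} &&(i=1,2).
\end{align*}

\emph{Sizes.} Let $i\in\{1,2\}$. Two members of $\cD_i$ contain both $5$ and $6$, three contain only $5$, three contain only $6$, and two contain neither. For $y\in\F_3^2$ of weight $0$, $1$ or $2$, the number of $x$ with $(x,y)\in H_i$ is therefore
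\[
  2\cdot8=16,\qquad 3\cdot4=12,\qquad\text{or}\qquad 2\cdot2+8=12,
\]
respectively, where the last $8$ comes from $R$. There are $1,6,12,8$ vectors $u$ of weights $0,1,2,3$. Hence
\[
  |T_i|=16+12\cdot12=160,\qquad |O_i|=6\cdot16+8\cdot12=192.
\]
The set $T_0$ consists of the eight points with $u=0$ and $x$ of weight one, and the four points with $x=0$ and $\pi(u)=d_1$.

\emph{Triples that project.} Take a zero-sum triple $(x_r,u_r)\in X_{i_r}$ in which the number of ordinary terms is not two. With the signs of Lemma~\ref{lem:lift}, the points $(x_r,\varepsilon_r\pi(u_r))\in H_{i_r}$ form a zero-sum triple, which is constant only if the original one is. If $i_1=i_2=i_3=i$, Lemma~\ref{lem:hill} therefore makes the original triple constant. So $T_i$ and $O_i$ are cap sets, and since they are disjoint, $T_i\times T_i\times O_i$ contains no zero-sum triple. Thus $(T_i,O_i)$ is a slot. Because $O_0=\varnothing$, the same lemma excludes every zero-sum triple in \eqref{eq:sep} except those in $T_0\times O_1\times O_2$.

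\emph{The remaining triples.} Suppose that $(x,u)\in T_0$, $(x',u')\in O_1$ and $(x'',u'')\in O_2$ have sum zero. By the description of $T_0$, either $u=0$ or $x=0$.

If $u=0$, then $u''=-u'$ and so $\pi(u'')=\pi(u')$. The points $(x,0)$, $(x',\pi(u'))$, $(x'',-\pi(u''))$ form a zero-sum triple in $H_0\times H_1\times H_2$, contrary to Lemma~\ref{lem:hill}.

If $x=0$, then $Z(x')=Z(x'')$. Since $u'$ and $u''$ have odd weight, each of $\pi(u')$ and $\pi(u'')$ is $(0,0)$ or $(1,0)$. The points $(x',\pi(u'))\in H_1$ and $(x'',\pi(u''))\in H_2$ thus end in a zero, so they lie outside $R$ and both have weight three. As $x'$ and $x''$ have equal weight, this forces $\pi(u')=\pi(u'')$. The two points then have the same zero set, which is impossible because $\cD_1\cap\cD_2=\varnothing$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:stair} with $n=20$ gives $r_3(721)\ge6.4\,\lambda^{20}$, where $\lambda=98250\cdot2^{25}>3.296\cdot10^{12}$. Starting from $2.23^3=11.089567$, we find in turn
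\[
  2.23^6<122.98,\qquad 2.23^{18}<1.86\cdot10^6,\qquad 2.23^{36}<3.46\cdot10^{12}<1.05\,\lambda.
\]
Since $1.05^{20}<e<2.72$, it follows that
\[
  2.23^{721}<2.23\cdot2.72\,\lambda^{20}<6.4\,\lambda^{20}\le r_3(721).
\]
The other assertions follow from \eqref{eq:fekete}.
\end{proof}

\end{document}
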